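# Hamiltonian cycles are the fastest Markov processes: a one-page proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borkar and Miclo proved that, when the invariant law π is close enough to uniform, the normalized Markov generators of least mean hitting time on a Hamiltonian graph are exactly those that follow a Hamiltonian cycle. We give a one-page proof. It uses only the Cauchy–Schwarz inequality and the fact that a round trip takes at least as long as a first return. It also replaces their unspecified neighbourhood by the condition max π ≤ 2 min π. The same idea gives the largest set of laws for which the theorem holds on all Hamiltonian graphs, and the optimal value on the complete graph for every π.

## 1. Introduction

Let $G$ be a directed graph on a set $V$ of $N\ge2$ states; loops are ignored. A *cycle* is a simple directed cycle with at least two vertices. It is *Hamiltonian* if it contains every state, and $G$ is Hamiltonian if it has such a cycle.

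Let $\pi$ be a positive probability on $V$. For a Markov generator $L$, write $L(x)=-L(x,x)$. Let $\mathcal L(G,\pi)$ be the set of irreducible generators that jump only along edges of $G$ and satisfy
$$\pi L=0,\qquad \sum_x\pi_xL(x)=1.$$
With $\tau_y=\inf\{t\ge0:X_t=y\}$, the quantity to minimize is Kemeny's constant
$$F(L)=\sum_{x,y}\pi_x\pi_y\,\mathbb E_x\tau_y .$$

For a Hamiltonian cycle $A$ of $G$, let $L_A\in\mathcal L(G,\pi)$ be the generator that jumps from each $x$ to its successor on $A$ at rate $1/(N\pi_x)$. Summing over unordered pairs of distinct states, put
$$w(S)=\sum_{\{x,y\}\subseteq S}\pi_x\pi_y\quad(S\subseteq V),\qquad W=w(V).$$

### Previous results

In discrete time with $\pi$ uniform, Litvak and Ejov [7] proved that Hamiltonian cycles minimize Kemeny's constant. Kirkland solved the discrete-time problem when only the graph is prescribed [5], and when only the invariant law is prescribed [6]. Chen, Chen, Hwang and Pai [3] solved the closely related problem of minimizing average asymptotic variance. Hamiltonian cycles also minimize the unweighted sum of mean hitting times in discrete time [4, Proposition III.1].

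For the continuous-time problem above, the main theorem of Borkar and Miclo is the following. Theorem numbers refer to the arXiv version of [2].

> **[2, Theorem 5].** If $G$ is Hamiltonian, there is a neighbourhood of the uniform law such that, for every $\pi$ in it, the minimizers of $F$ on $\mathcal L(G,\pi)$ are exactly the generators $L_A$, with $A$ a Hamiltonian cycle of $G$.

Their proof, the only one I know of, has four stages.

1. The uniform case is treated by dynamic programming, through a separate control problem.
2. Two derivatives of $F$ are computed, using Poisson equations and cycle decompositions.
3. Local minimality is proved from a Taylor estimate, a differential inequality and the eigentime identity.
4. Continuity of the optimal value in $\pi$ is proved, and a compactness argument concludes.

No explicit neighbourhood results. They also show that the conclusion fails for some $\pi$ unless $G$ is just a cycle [2, Theorem 6], and they ask for which $\pi$ the transition occurs.

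### What is new

The main contribution is a direct proof, using none of these four stages, of the following stronger statement.

**Theorem 1.** *Let $G$ be Hamiltonian and suppose $\max\pi\le2\min\pi$. Then the minimum of $F$ on $\mathcal L(G,\pi)$ is $NW$, and the minimizers are exactly the generators $L_A$, with $A$ a Hamiltonian cycle of $G$.*

Section 2 is the whole proof. Its one lemma is classical (see the commute-time identities in [1, Chapter 2]) and is proved in full. The key step is to split each weight $\pi_x\pi_y$ between $x$ and $y$ so that every state receives the same total.

The later sections are complements. Section 3 answers the question of Borkar and Miclo for the complete graph, reproves their Theorem 6, and shows that 2 is the best constant independent of $N$. Section 4 treats discrete time.

## 2. Proof of Theorem 1

Fix $L\in\mathcal L(G,\pi)$ and put
$$q_x=\pi_xL(x),\qquad C_{xy}=\mathbb E_x\tau_y+\mathbb E_y\tau_x .$$
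Thus $q_x>0$ and $\sum_xq_x=1$. A *cycle of $L$* is a cycle all of whose edges have positive rate.

**Lemma 2.** *For $x\ne y$ we have $C_{xy}\ge1/q_x$, with equality if and only if every cycle of $L$ through $x$ contains $y$.*

*Proof.* Start the process at $x$, and let $T$ be the time of its first return after leaving $x$. Put $h(z)=\mathbb E_z\tau_x$. Conditioning on the first jump gives $Lh(z)=-1$ for $z\neq x$, and $Lh(x)=L(x)\mathbb E_xT-1$. Since $\pi Lh=0$, we obtain the usual formula $\mathbb E_xT=1/q_x$.

Let $R$ be the time of the first visit to $x$ after $\tau_y$. By the strong Markov property, $\mathbb E_xR=C_{xy}$. Clearly $R\ge T$, with equality exactly when $y$ is visited before $T$. This proves the inequality.

If some cycle through $x$ misses $y$, the process follows it with positive probability, so the inequality is strict. Otherwise $R=T$ almost surely, because the path up to time $T$ contains a cycle through $x$. ∎

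**Splitting the weights.** Put $d_x=\pi_x(1-\pi_x)$, so that $\sum_xd_x=2W$. For $x\ne y$ define
$$a_{xy}=\frac{\pi_x\pi_y}{2}+\frac{d_y-d_x}{2N}.$$
Then
$$a_{xy}+a_{yx}=\pi_x\pi_y,\qquad \sum_{y\ne x}a_{xy}=\frac{d_x}{2}+\frac{2W-Nd_x}{2N}=\frac WN .$$
Moreover $a_{xy}>0$. Indeed, $d_x-d_y=(\pi_x-\pi_y)(1-\pi_x-\pi_y)$, and the hypothesis gives
$$\frac{|\pi_x-\pi_y|}{\pi_x\pi_y}\le\frac1{\min\pi}-\frac1{\max\pi}\le\frac1{\max\pi}\le N .$$
Hence $|d_x-d_y|<N\pi_x\pi_y$.

**The lower bound.** By the symmetry of $C$, Lemma 2 and the Cauchy–Schwarz inequality,
$$F(L)=\sum_{\{x,y\}}\pi_x\pi_yC_{xy}=\sum_x\sum_{y\ne x}a_{xy}C_{xy}\ \ge\ \frac WN\sum_x\frac1{q_x}\ \ge\ NW. \tag{1}$$

**Equality.** Since all $a_{xy}$ are positive, Lemma 2 shows that the first inequality in (1) is an equality exactly when every cycle of $L$ is Hamiltonian. The second is an equality exactly when $q_x=1/N$ for all $x$. Each $L_A$ has both properties.

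Conversely, suppose $L$ has both. By irreducibility it has a cycle $A$, which must be a Hamiltonian cycle of $G$. Any further edge $u\to v$ of positive rate would form a shorter cycle with the arc of $A$ from $v$ to $u$. So $L$ jumps only along $A$, at rates $q_x/\pi_x=1/(N\pi_x)$. That is, $L=L_A$. ∎

## 3. The exact range

**Theorem 3.** *Consider the condition*
$$\frac{w(S)}{|S|}\le\frac WN\qquad\text{for every nonempty }S\subseteq V. \tag{2}$$

*(a) If (2) holds, the conclusion of Theorem 1 holds for every Hamiltonian graph on $V$.*

*(b) If (2) fails, no $L_A$ minimizes $F$ on the complete graph.*

For each size $k$, it suffices to check (2) on the $k$ most probable states. For example, when $N=3$ and $\pi_3$ is the smallest mass, (2) reads $1/\pi_3\le 2/\pi_1+2/\pi_2$.

Note that Lemma 2 gives $F(L_A)=NW$ for every $\pi$.

*Proof of (a).* Given $L$, label the states $1,\dots,N$ so that $r_k=1/q_k$ is nondecreasing. Put $S_k=\{1,\dots,k\}$ and $S_0=\varnothing$.

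Let $m_1,\dots,m_N$ be any positive numbers with sum $W$ such that $w(S)\le m_1+\dots+m_{|S|}$ for all $S$. Using $C_{jk}\ge r_k$ for $j<k$, summation by parts and Cauchy–Schwarz, we get
$$
\begin{aligned}
F(L)&\ge\sum_{k=1}^N\big(w(S_k)-w(S_{k-1})\big)r_k
=Wr_N-\sum_{k<N}w(S_k)(r_{k+1}-r_k)\\
&\ge\sum_{k=1}^N m_kr_k\ \ge\ \Big(\sum_{k=1}^N\sqrt{m_k}\Big)^2 .
\end{aligned}\tag{3}
$$

Under (2) we may take $m_k=W/N$, which gives $F(L)\ge NW$. Equality forces $q_x=1/N$ for all $x$, and then $C_{xy}=N=1/q_x$ for all $x\neq y$. By Lemma 2 every cycle of $L$ is then Hamiltonian, and $L=L_A$ as in Section 2. ∎

*Proof of (b).* Let $S$ violate (2), and put $k=|S|$, so that $2\le k<N$. Label the states so that $S=\{1,\dots,k\}$. Consider the cycles $A=(1,\dots,N)$ and $B=(1,\dots,k)$.

For $0\le t<1$, send a flow $(1-t)/N$ around $A$ and a flow $t/k$ around $B$. Define $L_t$ by letting $\pi_xL_t(x,y)$ be the total flow on the edge $x\to y$. This generator is irreducible and normalized, it leaves $\pi$ invariant, and $L_0=L_A$.

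It has no cycles other than $A$ and $B$. So Lemma 2 gives $C_{xy}=1/q_x$ whenever $x\notin S$, and also whenever $x,y\in S$. Therefore
$$F(L_t)=\frac{w(S)}{(1-t)/N+t/k}+\frac{W-w(S)}{(1-t)/N}.$$
The derivative at $t=0$ is $N^2\big(W/N-w(S)/k\big)<0$. Hence $F(L_t)<NW$ for small $t>0$. ∎

**The constant 2 is sharp.** Let $N\ge3$, take $\pi$ proportional to $(\rho,\dots,\rho,1)$, and let $S$ consist of the first $N-1$ states. Then $S$ violates (2) exactly when $w(S)/(N-1)>W-w(S)$, that is, when
$$\rho>\frac{2(N-1)}{N-2}.$$
So no larger constant can replace 2 in Theorem 1 for all $N$.

**Corollary 4** ([2, Theorem 6]). *If $G$ is Hamiltonian but is not just a cycle, there is a positive $\pi$ for which no $L_A$ minimizes $F$ on $\mathcal L(G,\pi)$.*

*Proof.* Take a Hamiltonian cycle and an edge outside it. Label the states along the cycle so that this edge is $k\to1$, with $2\le k<N$. Put $S=\{1,\dots,k\}$.

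As $\pi$ tends to the uniform law on $S$, the ratio $w(S)/W$ tends to $1>k/N$. Thus $S$ violates (2) for some positive $\pi$. The generators $L_t$ above use only edges of $G$, and $F(L_t)<NW$ for small $t>0$. ∎

Inequality (3) also gives the optimal value on the complete graph for every $\pi$.

**Theorem 5.** *Label the states so that $\pi_1\ge\dots\ge\pi_N$. Put $e_0=0$ and $e_k=w(\{1,\dots,k\})$. Let $\bar e$ be the least concave majorant of $(e_k)_{0\le k\le N}$, and put $m_k=\bar e_k-\bar e_{k-1}$. On the complete graph,*
$$\min F=\Big(\sum_{k=1}^N\sqrt{m_k}\Big)^2 .$$

*Proof.* The majorant agrees with $e$ at $0$, at $N$, and wherever its slope changes. Since $e_k<e_N$ for $k<N$, its last slope is positive, so $m_1\ge\dots\ge m_N>0$. Since $\bar e_1\ge W/N>0=e_1$, we have $m_1=m_2$. For every $S$ we have $w(S)\le e_{|S|}\le\bar e_{|S|}$, so (3) gives the lower bound.

To attain it, put $q_k=\sqrt{m_k}\big/\sum_j\sqrt{m_j}$ and $q_{N+1}=0$. Define $L$ by
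$$\pi_kL(k,k+1)=q_{k+1}\quad(1\le k<N),\qquad \pi_kL(k,1)=q_k-q_{k+1}\quad(2\le k\le N),$$
with no other jumps. Chains of this shape also appear as discrete-time optimizers in [3, 6].

The flows into and out of each state $k$ both equal $q_k$; for $k=1$ this uses $q_1=q_2$. So $L$ is normalized and leaves $\pi$ invariant. It is irreducible because $q_N>0$.

Every cycle of $L$ has the form $(1,\dots,\ell)$. Lemma 2 therefore gives $C_{jk}=1/q_k$ for $j<k$, so the first inequality in (3) is an equality. So is the second, because $r_{k+1}=r_k$ whenever $e_k<\bar e_k$. So is the third, by the choice of $q$. ∎

## 4. Discrete time

The abstract of [2] also announces a discrete-time version of the theorem. It holds under the analogue of the continuous-time normalization.

Let $G$ be Hamiltonian, let $\pi$ satisfy the hypothesis of Theorem 1 or condition (2), and fix $0<\theta\le N\min\pi$. Consider the irreducible kernels $K$ on $G$, with holding allowed, such that
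$$\pi K=\pi,\qquad \sum_x\pi_x\big(1-K(x,x)\big)=\theta .$$
For such a kernel, $L=(K-I)/\theta$ lies in $\mathcal L(G,\pi)$. By the first-step equations, the mean hitting times of $K$ are those of $L$ divided by $\theta$. The bound on $\theta$ makes each $I+\theta L_A$ a kernel. Hence the minimizers are exactly the kernels $I+\theta L_A$, with value $NW/\theta$.

For uniform $\pi$, every $\theta\in(0,1]$ is allowed and $\theta=1$ is best. This recovers the theorem of Litvak and Ejov.

For nonuniform $\pi$, the constraint on $\theta$ cannot in general be dropped, even arbitrarily near the uniform law. On the complete graph with three states, take $\pi=(\alpha,\alpha,\beta)$ with $\alpha>\beta$, and
$$K(1,2)=K(3,1)=1,\qquad K(2,3)=\beta/\alpha,\qquad K(2,1)=1-\beta/\alpha .$$
Lemma 2 does not use the normalization, so it applies to the generator $K-I$. It gives $C_{12}=1/\alpha$ and $C_{13}=C_{23}=1/\beta$, so $K$ has value $3\alpha$.

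On the other hand, an irreducible $\pi$-invariant kernel that only holds or moves along a Hamiltonian cycle $A$ equals $I+\theta L_A$ for some $\theta\le3\beta$. Its value is at least
$$W/\beta=2\alpha+\alpha^2/\beta>3\alpha .$$
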